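\documentclass[onecolumn,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}

\title{An exponential advantage for the thermal cycling algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physics-inspired heuristics are usually ranked by fitting their time to solution at small sizes. In such a study, Barzegar {\em et al.} [arXiv:2012.09801] found thermal cycling to be competitive with the leading Monte Carlo methods, and suggested that it might overtake them on dense problems with broad barriers. We prove that it can do so by an exponential margin. On an explicit family of 2-local Ising problems with $N$ spins, the unmodified algorithm has time to solution $O(N^2\log N)$. With updates at randomly selected sites, simulated annealing, population annealing, and parallel tempering with or without isoenergetic cluster moves need time $e^{\Omega(N)}$ under every schedule, adaptive or not. So does simulated quantum annealing, with heat-bath updates at any Trotter number or Wolff updates up to any prescribed Trotter number. The speedup disappears if the pool is not used to freeze variables. With greedy quenches, five pool states suffice and four do not.
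\end{abstract}

\maketitle

\section{Introduction}

Many optimization tasks amount to finding the ground state of an Ising Hamiltonian, and statistical physics has supplied several general-purpose heuristics for them. Simulated annealing (SA) \cite{kirkpatrick} cools a single configuration. Parallel tempering (PT) \cite{pt} and population annealing (PA) \cite{pa} exchange or resample many configurations. Isoenergetic cluster moves (ICM) \cite{houdayer,zhu} let two replicas trade whole domains, and simulated quantum annealing (SQA) \cite{santoro} samples the path integral of a transverse-field model.

The thermal cycling algorithm (TCA) of M\"obius {\em et al.} \cite{moebius} instead keeps a pool of local minima, which it repeatedly heats and quenches. Variables on which the pool agrees are frozen during heating, much as in persistence methods \cite{chardaire,karimi}. Barzegar, Kankani, Mandr\`a, and Katzgraber \cite{barzegar} tuned TCA on deceptive cluster loop problems \cite{dcl} with up to $2048$ spins. All fitted run times were exponential. TCA scaled better than SA and PT, about as well as SQA, and worse than PT+ICM. The authors attributed its efficiency to the pool, and proposed dense graphs with broad barriers as the setting in which it might beat PT+ICM and SQA.

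Rigorous comparisons of heuristics typically use designed instances. Crosson and Harrow \cite{crosson} separated SQA from SA in this way, and Hastings \cite{hastings} constructed obstructions to SQA. Chen {\em et al.} \cite{chen} proved lower bounds of the form $\exp(N^{\eta})$ for a single Metropolis walker on independent sets, valid for adaptive temperatures. Lower bounds on mixing times are known for tempering and quantum Monte Carlo \cite{bhatnagar,cain}, although slow mixing alone does not prevent a random start from reaching the optimum. Closest to our work, Sudholt \cite{sudholt} showed that a memetic algorithm can beat SA and iterated local search exponentially by using a Kernighan--Lin local search, and Storch \cite{storch} gave functions on which one additional population member makes an evolutionary algorithm efficient. We know of no earlier separation for TCA or its freezing step.

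Here we construct dense 2-local problems that TCA solves in a single cycle, while SA, PA, PT, PT+ICM, and SQA need time exponential in the number of spins. The lower bounds concern the time to reach a ground state from a random start. They hold for all schedules at once, so no parameter tuning can remove them. We also show that the advantage comes from freezing, since the same quenches without it need exponential time. All results are analytical.

Section~\ref{sec:analysis} introduces the problems and a drift estimate. Section~\ref{sec:tca} describes TCA and analyzes its quenches and its pool. The separation is stated and proved in Sec.~\ref{sec:results}, and its scope is discussed in Sec.~\ref{sec:conclusion}.

\section{Details of Analysis}
\label{sec:analysis}

Fix integers $K\ge4$ and $M\ge30$. For a size parameter $n$, put $A=400K$ and $m=An$. We use $N=n+(M+6)m$ bits with values in $\{0,1\}$, divided into three groups.
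\begin{itemize}
\item There are $Mm$ {\em reference bits} $y$, with sum $Y$.
\item There are $m$ {\em cells}. Each has a two-bit {\em selector} $z\in\{0,1\}^2$ and four {\em followers} $x_w$, indexed by $w\in\{0,1\}^2$. The follower with $w=z$ is {\em matched}, and the others are {\em mismatched}. Let $X$ be the sum of all followers, and let $V=\sum_{\rm cells}\sum_w |z-w|\,x_w$, where $|z-w|$ is the Hamming distance.
\item There are $n$ {\em latch bits} $u$, with sum $U$. We write $d=U/n$.
\end{itemize}
The cost function is
\begin{align}
\Ham=KV+\Big(1+\frac Un\Big)(Y-X)+AU\Big(\frac32-\frac Un\Big).
\label{eq:H}
\end{align}
Because $|z-w|$ is affine in $z$, this is a 2-local Ising Hamiltonian with fields. Every latch bit is coupled to all other latch bits, reference bits, and followers. The only other bonds join selector bits to the followers of their own cell. There are $\Theta(N^2)$ bonds, and a single flip changes $\Ham$ by $O(1)$.

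Two order parameters will be used,
\begin{align}
F=\frac{X-Y}{m}+\frac{2U}{n}-1,\qquad G=\frac{V-Y}{m}+\frac{2U}{n}.
\end{align}
Since $X\le m+V$ and $V\le4m$, they satisfy
\begin{align}
F\le G\le 6-Y/m.
\label{eq:FG}
\end{align}
The {\em cost} $\epsilon$ of a bit is the change in $\Ham$ when that bit goes from $0$ to $1$ with the others fixed. Equation~\eqref{eq:H} gives
\begin{align}
\epsilon_y=1+d,\qquad
\epsilon_{x_w}=K|z-w|-1-d,\qquad
\epsilon_u=A\Big(\frac12-F\Big)+\frac{A(2u-1)}{n}.
\label{eq:cost}
\end{align}
Flipping a selector bit changes $V$ by at most $2$. Hence $|\epsilon|\le2K$ for every bit outside the latch.

In a local minimum, Eq.~\eqref{eq:cost} forces $Y=0$ and switches on exactly the matched followers. Strict concavity in $U$ forces $U\in\{0,n\}$. We call the $4^m$ such states with $U=0$ {\em traps}. They have $\Ham=-m$ and $F=G=0$. Those with $U=n$ are the ground states, with $\Ham=-3m/2$ and $F=G=2$. The lowest energy at fixed $d$ is $m(-1+d/2-d^2)$, so the barrier between the two has height at least $m/16$ and is at least $n/2$ flips wide.

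We measure performance by the time to solution \cite{ronnow,barzegar},
\begin{align}
{\rm TTS}=\tau_{\rm run}\max\Big\{1,\frac{\log0.01}{\log(1-p_{\rm s})}\Big\}\ \ge\ 0.99\,\frac{\tau_{\rm run}}{p_{\rm s}},
\label{eq:tts}
\end{align}
where $\tau_{\rm run}$ is the expected number of elementary operations in a run and $p_{\rm s}$ is the probability that the run visits a ground state. The inequality follows from $1-(1-p)^R\le Rp$ for $R\ge1$.

For every algorithm, including TCA, a {\em sweep} consists of $N$ updates at independent, uniformly chosen sites. Throughout, $n$ is sufficiently large, and $c,C>0$ denote constants independent of $n$ and of the schedule. An event has {\em overwhelming probability} if it fails with probability at most $e^{-cN}$. Such estimates come from the Azuma--Hoeffding inequality \cite{mcdiarmid}: a martingale with $t$ increments bounded by $a$ rises by $\delta$ with probability at most $e^{-\delta^2/2ta^2}$. The same bound applies to a function of $t$ independent variables, each of which can change it by at most $a$. For example, a uniformly random configuration has $Y\ge Mm/4$, and thus $F\le G<0$, with overwhelming probability.

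For an observable $f$, let the drift $\D f$ be $N$ times its expected change in one update, given the past. The following estimate is of a standard type \cite{hajek}.

\begin{lemma}
\label{lem:drift}
Let $f_1,\dots,f_P$ change by at most $C/n$ per update. Suppose that
\begin{align}
\D f_\tau\le\tfrac18-f_\tau\quad\text{whenever } f_\tau\ge0\text{ and }\max_{\tau'} f_{\tau'}\le\tfrac14 .
\label{eq:drift}
\end{align}
If all $f_\tau\le0.2$ initially, then with probability at least $1-Pe^{-cN}$ they stay below $0.21$ during the next $N$ updates and end below $0.19$.
\end{lemma}

\begin{proof}
Subtracting the accumulated conditional expectations of its increments turns $f_\tau$ into a martingale with increments at most $2C/n$. A union bound shows that, with the stated probability, none of these martingales rises by $0.01$ over any time interval of the sweep. On this event we use induction on the time $t$, so that Eq.~\eqref{eq:drift} is available before $t$. It gives $\D f_\tau\le-0.025$ when $f_\tau\ge0.15$. If $f_\tau\ge0.15$ at all earlier times, then $f_\tau(t)<0.21-0.025\,t/N$. Otherwise, starting from the last earlier time at which $f_\tau<0.15$, we get $f_\tau(t)<0.16+C/n$.
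\end{proof}

\section{Thermal Cycling Algorithm}
\label{sec:tca}

We study Algorithm~1 of Ref.~\cite{barzegar}, which has the following steps.
\begin{enumerate}
\item Quench $N_0$ random configurations and keep the $N_{\rm p}$ lowest as the pool.
\item Freeze every site on which all pool states agree.
\item Draw a pool state and heat a copy with $N_{\rm s}$ Metropolis sweeps at inverse temperature $\beta$, skipping updates at frozen sites.
\item Quench the copy, with all sites free. If it ends below the original in energy, substitute it in the pool and recompute the frozen sites.
\item Perform steps 3 and 4 a total of $N_{\rm c}$ times at each of $N_{\rm T}$ temperatures, beginning with $\beta=0$.
\end{enumerate}
We consider two of the quenches of Ref.~\cite{barzegar}. The single-spin greedy move (SSGM) flips the bit that lowers the energy most. The double-spin random move (DSRM), which scaled best there, selects a random site and flips it if this is strictly downhill. Failing that, it scans the neighbors of the site and makes the first joint flip that is strictly downhill. We run a quench until no downhill move remains. Greedy ties are broken at random, and the scanning order is drawn at random for each quench. Ties in step 1 are resolved by order of generation.

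\begin{lemma}
\label{lem:quench}
The quenches have the following properties.
\begin{enumerate}
\item[(i)] From $F\le0.49$, SSGM keeps $F\le0.49$ and ends in a trap. In particular, $F\le0.49$ implies $\Ham\ge-m$, with equality only at traps.
\item[(ii)] From $F\ge0.52$ and $Y=0$, SSGM keeps $F\ge0.51$ and ends in a ground state. So does DSRM, with overwhelming probability.
\item[(iii)] If $G\le1/4$, one DSRM attempt has $\D G\le-G$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $|F-1/2|\ge0.01$, Eq.~\eqref{eq:cost} gives $|\epsilon_u|\ge3K$, which exceeds the magnitude of every other cost. A joint flip of one latch bit and one other bit is then downhill exactly when the latch flip is. Flipping two opposite latch bits leaves $\Ham$ unchanged, and flipping two uphill latch bits is uphill. Hence no quench move raises $U$ while $F\le0.49$, and none lowers $U$ while $F\ge0.51$. Moreover, SSGM makes the downhill latch flips first.

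(i) SSGM first brings $U$ to $0$, lowering $F$. The downhill flips that could then raise $F$ switch off a reference bit or switch on a matched follower, and they gain $1$. While $V>0$, switching off some mismatched follower gains at least $K-1>1$, so $F$ does not rise. Once $V=0$, it stays zero, because every flip that raises it is uphill. Then $F\le G\le0$. Thus $U$ remains $0$.

(ii) SSGM first brings $U$ to $n$. It never switches on a reference bit, so $F\ge1$ afterwards and $U$ remains $n$.

A DSRM attempt changes $X-Y$ by at most $1$, since there are no bonds among followers and reference bits. During the first $4n$ attempts we therefore have $F\ge0.52-4/A\ge0.51$. Each of these attempts selects a reference bit equal to $0$ with probability at least $(Mm-4n)/N\ge1/2$. If $U<n$, this bit is flipped together with a latch bit, and $U$ increases. So $U$ reaches $n$ within $4n$ attempts with overwhelming probability. At that moment $Y\le4n$, whence $F\ge1-4/A$. This bound persists: while it holds no latch bit can flip, and a reference bit can be switched on only together with a latch flip.

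(iii) Every reference bit, latch bit, or mismatched follower that equals $1$ is switched off when selected. These flips contribute exactly $-G$ to the drift, and no other downhill single flip raises $G$. A joint flip involving the latch lowers $2U/n$ by $2/n$ and raises $(V-Y)/m$ by at most $2/m$. A downhill joint flip inside a cell has $K\Delta V<2$, so $\Delta V\le0$. Neither raises $G$.
\end{proof}

We next determine which sites the pool freezes. In each cell, the maps $z\mapsto z\oplus a$, $x_w\mapsto x_{w\oplus a}$ with $a\in\{0,1\}^2$ preserve $\Ham$ and the law of either quench. Together they act transitively on the traps. Thus, conditional on step 1 finding no ground state, the pool consists of $N_{\rm p}$ independent uniform traps.

In such a pool all reference and latch bits are frozen at $0$. Suppose that the pool shows $j$ different selector values in a cell. If $j=1$, the whole cell is frozen. If $j\ge2$, the $j$ corresponding followers are free, exactly one of them is on in each pool state, and the remaining followers are frozen at $0$. Define
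\begin{align}
\sigma=\frac1{2m}\sum_{\rm cells}\max\{j-2,0\},
\end{align}
which is the mean of $F$ after the free followers have been completely randomized. Since $\mathbb E j=4[1-(3/4)^{N_{\rm p}}]$ and $\Pr(j=1)=4^{1-N_{\rm p}}$,
\begin{align}
\mathbb E\,\sigma=1-2(3/4)^{N_{\rm p}}+2\cdot4^{-N_{\rm p}}.
\end{align}
This is nondecreasing in $N_{\rm p}$. It equals $3/8$ at $N_{\rm p}=4$ and $135/256>0.527$ at $N_{\rm p}=5$. The cells are independent, so with overwhelming probability
\begin{align}
\sigma\le0.38\quad(N_{\rm p}\le4),\qquad \sigma\ge0.525\quad(N_{\rm p}\ge5).
\label{eq:sigma}
\end{align}
These values lie on opposite sides of $F=1/2$, where the cost of a latch bit changes sign.

\section{Results}
\label{sec:results}

We compare TCA with three kinds of algorithms. An {\em annealer} stores any number of configurations. It may create a uniformly random one, copy, discard, or exchange stored ones, or apply a full Metropolis sweep, an SSGM quench, or a DSRM quench to one of them. This class contains SA, SA with DSRM quenches, PT, PA, and TCA with the freezing step removed.

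{\em PT+ICM} starts from random replicas and repeats three steps \cite{zhu}: a Metropolis sweep of every replica, one cluster move for each pair of replicas at a common temperature, and exchanges of replicas. A cluster move flips, in both replicas, a connected component of the sites where they differ.

{\em SQA} stores configurations $s(\tau)$ on a ring of $P$ Trotter slices, with weight
\begin{align}
\theta^{\,\#{\rm kinks}}\exp\Big[-\beta\sum_{\tau}\Ham\big(s(\tau)\big)\Big].
\end{align}
Here $\beta$ is the inverse temperature per slice, a kink is a disagreement of a bit between consecutive slices, and $\theta=\tanh(\beta\Gamma)\in(0,1]$ encodes the transverse field $\Gamma$. Each slice starts uniformly random, with any dependence between slices. A {\em heat-bath} update resamples the whole worldline of the selected site from its conditional law \cite{crosson}. A {\em Wolff} update \cite{wolff,barzegar} grows a cluster along that worldline from a random slice, joining equal neighbors with probability $1-\theta$. It flips the cluster with the Metropolis probability for the change in $\sum_\tau\Ham$. A sweep or an initialization is charged at least $P$ operations.

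All choices of operations, and the values of $\beta$ and $\theta$, may depend arbitrarily on the history of the run. Parameters are chosen before the site of an update is drawn.

\begin{theorem}
\label{thm:tca}
Fix $N_0\ge N_{\rm p}\ge5$ and $N_{\rm s}\ge3$. With either quench, the TCA pool contains a ground state of Eq.~\eqref{eq:H} after the first cycle, with overwhelming probability. For $N_{\rm T}=N_{\rm c}=1$, ${\rm TTS}=O(N^2\log N)$.
\end{theorem}

\begin{theorem}
\label{thm:classical}
On the same problems, ${\rm TTS}\ge e^{cN}$ for (a) every annealer, (b) PT+ICM with any number of replicas and any temperatures, and (c) TCA with SSGM and $N_{\rm p}\le4$, whatever its other parameters.
\end{theorem}

\begin{theorem}
\label{thm:sqa}
SQA has ${\rm TTS}\ge e^{cN}$ under every schedule (a) with heat-bath updates and any $P$, if $K\ge1600$, and (b) with Wolff updates, if $K\ge4P$ and $M\ge P^2(30P)^P$.
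\end{theorem}

In the lower bounds, $c$ depends only on $K$ and $M$. Given any $P_0$, the choice $K=\max\{1600,4P_0\}$ and $M=P_0^2(30P_0)^{P_0}$ yields one family on which all three theorems hold, with Wolff updates covered for $P\le P_0$. The tuned values of Ref.~\cite{barzegar}, namely $N_{\rm p}=16$ and $N_{\rm s}\in\{16,32\}$, satisfy Theorem~\ref{thm:tca}, and its time bound is within a logarithm of the number of bonds.

The latch compares two thermometers. It switches on when the cells are hot, so that $X$ is large, and the reference bits are cold, so that $Y$ is small. A common heat bath warms the reference bits whenever it warms the cells. Freezing allows TCA to warm the cells alone. We now make this precise.

\begin{proof}[Proof of Theorem~\ref{thm:tca}]
If step 1 finds a ground state, it stays in the pool. Otherwise, by Eq.~\eqref{eq:sigma}, we may assume a pool of traps with $\sigma\ge0.525$. At $\beta=0$ every proposal at a free site is accepted. Each free follower therefore ends the heating flipped with probability $(1-\eta)/2$, where $\eta=(1-2/N)^{NN_{\rm s}}\le e^{-6}$. A cell with $j\ge2$ then has on average $1+(j-2)(1-\eta)/2$ followers on, while $Y=U=0$. Hence
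\begin{align}
\mathbb E F=(1-\eta)\sigma>0.523 .
\end{align}
Changing one of the $NN_{\rm s}$ independent site choices changes $F$ by at most $2/m$. So $F\ge0.52$ with overwhelming probability, and Lemma~\ref{lem:quench}(ii) gives a ground state.

It remains to bound the duration of the $N_0+1$ quenches. With stored local fields, one attempt costs $O(N)$ operations. The energy takes $O(N^2)$ values, all multiples of $1/n$, and an attempt from a nonterminal state succeeds with probability at least $1/N$. Thus any quench takes $O(N^3)$ expected attempts, and events of probability $O(N^{-3})$ can be ignored.

With overwhelming probability, each initial quench keeps $F\le0.49$ during its first $N^2$ attempts. This follows from Lemma~\ref{lem:quench}(i) for SSGM, and from Lemmas~\ref{lem:drift} and \ref{lem:quench}(iii) with $f=G$ for DSRM. Likewise, the last quench keeps $F\ge0.51$. Put $\Ham_*=-m$ in the first region and $\Ham_*=-3m/2$ in the second.

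Suppose that $k$ bits have a downhill single flip. In either region each of them gains at least $1$. Flipping all of them except the selector bits produces a state of energy $\Ham_*$, so $0\le\Ham-\Ham_*\le Ck$. One attempt of either quench therefore reduces the expectation of $\Ham-\Ham_*$ by a fraction at least $1/(CN)$. This excess starts at $O(N)$ and is at least $1/n$ until the quench ends. By Markov's inequality, $O(N\log N)$ attempts suffice except with probability $O(N^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Consider a Metropolis update at a state with $F\le1/4$, and put $q=e^{-2\beta}$. Latch bits and mismatched followers have cost at least $2$. When such a bit $v$ is selected, its expected change is at most $q-v$. For a matched follower it is at most $1-v$. A reference bit has cost in $[1,2]$, so its expected change is at least $q(1-y)-y$. A selector flip that raises $V$ does so by at most $2$ and is accepted with probability at most $q$. Summing over sites and using $\sum_w|z-w|=4$,
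\begin{align}
\D X&\le-X+m+3qm, & \D V&\le-V+8qm,\nonumber\\
\D U&\le-U+qn, & \D Y&\ge-Y+q(Mm-Y).
\end{align}
Consequently,
\begin{align}
\D F\le-F-q\Big(M-5-\frac Ym\Big),\qquad
\D G\le-G-q\Big(M-10-\frac Ym\Big).
\end{align}
If $F$ or $G$ is nonnegative, then $Y/m\le6$ by Eq.~\eqref{eq:FG}, and both brackets are positive. Thus each of $F$ and $G$ satisfies Eq.~\eqref{eq:drift} at every temperature.

(a) Call a configuration safe if $G\le0.2$. A random configuration is safe with overwhelming probability. By Lemma~\ref{lem:drift}, a sweep from a safe state ends in a safe state and avoids the ground states, again with overwhelming probability. By Lemma~\ref{lem:quench}(iii), the same holds for each block of $N$ DSRM attempts, where the last block of a quench is padded with rejected attempts. An SSGM quench from a safe state ends in a trap, which is safe. Copies and exchanges create no new states.

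A ground state can therefore be visited only after an initialization, sweep, or block has failed. Until then, each has conditional failure probability at most $e^{-cN}$ and costs at least one operation. Summing over them gives
\begin{align}
p_{\rm s}\le\tau_{\rm run}\,e^{-cN},
\label{eq:union}
\end{align}
and Eq.~\eqref{eq:tts} proves the claim.

(b) Now call a configuration safe if $F\le0.2$. A sweep that does not fail leaves $F<0.19$. If a cluster contains a latch bit, it contains every latch bit, reference bit, and follower on which the two replicas differ. Flipping it merely exchanges their values of $F$. Any other cluster is a single reference bit or lies in one cell, and changes $F$ by at most $4/m$. Both replicas remain safe, and Eq.~\eqref{eq:union} follows as before.

(c) Except with probability $(N_0+1)e^{-cN}$, the pool consists of traps and $\sigma\le0.38$. It cannot change until a ground state is found, because all traps have the same energy. During heating, $U=Y=0$. Put $q_1=e^{-\beta}$. A selected free follower $x$ has expected change $1-(1+q_1)x$ if it is matched, and at most $q_1-(1+q_1)x$ otherwise. At most one follower per cell is matched. The follower sum $X_{\rm cell}$ of a cell with $j\ge2$ thus obeys
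\begin{align}
\D X_{\rm cell}\le1+(j-1)q_1-(1+q_1)X_{\rm cell}\le(1+q_1)\big(j/2-X_{\rm cell}\big).
\end{align}
Cells with $j=1$ keep $X_{\rm cell}=1$. Hence $\D F\le(1+q_1)(\sigma-F)$, and Lemma~\ref{lem:drift} applies to $f=2(F-0.38)$. Unless a sweep fails, $F<0.49$ throughout the heating, and SSGM returns to a trap by Lemma~\ref{lem:quench}(i). This again gives Eq.~\eqref{eq:union}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqa}]
In each case we verify Eq.~\eqref{eq:drift} for observables $f_\tau$ such that $f_\tau\le0$ when $Y(\tau)\ge Mm/4$, and such that $f_\tau\le1/4$ implies $F(\tau)\le1/4$. The initialization and each sweep then fail with probability at most $Pe^{-cN}$. Each costs at least $P$ operations, so Eq.~\eqref{eq:union} holds.

(a) Take $f_\tau=F(\tau)$. For heat-bath updates, $\D F(\tau)=F^*(\tau)-F(\tau)$, where $F^*$ is obtained from $F$ by replacing each bit by its probability of being $1$ after resampling. We must show $F^*(\tau)\le1/8$ when $F\le1/4$ in all slices. Relabel the slices so that $\tau=0$.

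Given the other sites, a worldline is a ferromagnetic Ising ring with slice-dependent costs. By the FKG inequality \cite{fkg}, lowering any cost in a ferromagnet cannot lower the probability of an increasing event. Let $\rho$ be the probability of a $1$ at a given slice when all costs equal $2$. A latch bit is then $1$ with probability at most $\rho$, and a reference bit with probability at least $\rho$. Therefore
\begin{align}
F^*(0)\le\bar X-1-(M-2)\rho,
\label{eq:Fstar}
\end{align}
where $\bar X\le4$ is the largest expected follower sum of a cell at slice $0$.

Inverting the worldline shows that $\rho/(1-\rho)\ge e^{-2\beta P}$. The transfer matrix, whose eigenvalues are $\lambda_\pm=\cosh\beta\pm(\sinh^2\beta+\theta^2)^{1/2}\ge0$, gives
\begin{align}
1-2\rho=\frac{\sinh\beta}{(\sinh^2\beta+\theta^2)^{1/2}}\,\frac{\lambda_+^P-\lambda_-^P}{\lambda_+^P+\lambda_-^P}.
\end{align}
If $\beta P\le1$ or $\theta\ge\sinh\beta$, it follows that $\rho\ge1/9$, and so $F^*(0)\le3-28/9<0$.

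Suppose instead that $\beta P>1$ and $\theta<\sinh\beta$. Put $\delta=1/300$, $\ell=\lfloor\delta/\beta\rfloor<P$, and $S=\{0,\dots,\ell\}$. Given the selectors and the latch, the four follower worldlines of a cell are independent. We claim that, for $w\ne w'$,
\begin{align}
\Pr(x_w=x_{w'}=1\text{ on all of }S)&\le e^{-(K-4)\delta},\label{eq:pair}\\
\Pr(x_w(0)=1,\text{ and }x_w=0\text{ somewhere on }S)&\le7\delta.\label{eq:short}
\end{align}

For Eq.~\eqref{eq:pair} we use duplicate variables, as in Ref.~\cite{lebowitz}. Condition on the set of slices where the two worldlines differ and on their values there. We may assume that this set misses $S$. A link from a differing slice to an agreeing slice carries exactly one kink, whatever the common value. The common values therefore form a ferromagnet with kink weight $\theta^2$ and costs $\epsilon_{x_w}+\epsilon_{x_{w'}}$. These costs are at least $K-4$, since at least one of the two followers is mismatched in each slice. Lower them to $K-4$ on $S$ and to $0$ elsewhere, which can only raise the probability. Inverting all common values now bounds it by $e^{-\beta(K-4)|S|}\le e^{-(K-4)\delta}$.

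Equation~\eqref{eq:short} is trivial for $\ell=0$, so assume $\beta\le\delta$. Put $k=\lceil1/(2\beta)\rceil$. The slices $-k,\dots,\ell$ are distinct, because $\beta(k+\ell+1)\le1/2+3\delta<\beta P$. Follower costs are at least $-2$. Erasing at most $k+\ell$ ones thus divides the Boltzmann factor by at most $g=e^{2\beta(k+\ell)}\le e^{1+4\delta}$. Fix the position $t\in\{1,\dots,\ell\}$ of the first zero after slice $0$, and distinguish two cases.
\begin{itemize}
\item The run of ones through slice $0$ begins at $-i$, with $0\le i<k$. For fixed $i$, erasing this run is injective and removes two kinks. This case has probability at most $kg\theta^2$.
\item The worldline equals $1$ on all of $-k,\dots,t-1$. For each $0\le i<k$, erasing the ones on $-i,\dots,t-1$ is injective and preserves the number of kinks. The $k$ images are disjoint, since $-i$ becomes the first zero after $-k$. This case has probability at most $g/k$.
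\end{itemize}
We have $k\theta^2\le0.51\beta$ and $1/k\le2\beta$. The sum over $t$ is therefore at most $2.51\,\ell\beta g\le7\delta$, which proves Eq.~\eqref{eq:short}.

If $r$ followers equal $1$ on all of $S$, then $r\le1+\binom r2$. Taking expectations and adding the followers counted in Eq.~\eqref{eq:short},
\begin{align}
\bar X-1\le6e^{-(K-4)\delta}+28\delta<0.030+0.094<\tfrac18
\end{align}
for $K\ge1600$. With Eq.~\eqref{eq:Fstar}, this completes (a).

(b) Define
\begin{align}
W=\sum_\tau\Big[\frac{V(\tau)}m+\frac{2U(\tau)}n\Big]\in[0,6P],\qquad
r_\tau=\frac{Y(\tau)}m,\qquad \varphi(W)=\frac{(5W)^P}5,
\end{align}
and take $f_\tau=\varphi(W)-r_\tau$. As $\varphi\le(30P)^P/5\le M/5$, we have $f_\tau<0$ when $r_\tau\ge M/4$. Either $W\le1/5$ or $W\le\varphi(W)$, so $f_\tau\le1/4$ implies $F(\tau)\le W-r_\tau\le1/4$. The hypothesis bounds $P$ by a constant, so $W$ and $f_\tau$ change by $O(1/n)$ per update.

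Assume that all $f_\tau\le1/4$, and put $q=e^{-2\beta P}$. Any cluster flip that raises $W$ raises $\sum_\tau\Ham$ by at least $K-2P\ge2P$, and is accepted with probability at most $q$. It raises $W$ by at most $2P/n$ at one of the $n$ latch sites, and by at most $2P/m$ at one of the $6m$ cell sites. Conversely, a cluster of ones is always flipped if it belongs to a latch bit, or to a follower that is mismatched in one of the cluster's slices. Each slice lies in the cluster with probability at least $1/P$. Finally, flipping a cluster of a reference bit costs at most $2P$. These facts give
\begin{align}
\D W\le-\frac WP+14Pq,\qquad \D r_\tau\ge-r_\tau+\frac qP(M-r_\tau).
\end{align}
Taylor's formula and the identity $W\varphi'(W)=P\varphi(W)$ yield
\begin{align}
\D f_\tau\le-f_\tau-\frac qP\big[M-r_\tau-14P^2\varphi'(W)\big]+O(1/n).
\end{align}
If $f_\tau\ge0$, then $r_\tau\le M/5$. Also $14P^2\varphi'(W)\le14P^3(30P)^{P-1}\le14M/30$. The bracket is positive, and Eq.~\eqref{eq:drift} holds.
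\end{proof}

The proofs give more than a failure to reach the optimum. Until one of the exponentially unlikely events occurs, every configuration visited by the algorithms of Theorems~\ref{thm:classical} and \ref{thm:sqa} has $F\le0.49$. By Lemma~\ref{lem:quench}(i), its residual energy is at least $m/2$, which is extensive.

\section{Conclusion}
\label{sec:conclusion}

Thermal cycling can outperform SA, PA, PT, PT+ICM, and SQA by a factor exponential in the number of spins. It does so on dense 2-local problems with broad barriers, the setting proposed in Ref.~\cite{barzegar}. The pool is responsible for the advantage. Its agreement identifies variables that should stay cold, and its diversity leaves the others free to be heated. Removing the freezing step makes the time to solution exponential, as does shrinking the pool from five states to four under greedy quenches.

The problems were designed for this comparison and are easy for a solver that knows their structure. Their constants are large and have not been optimized, so the separation is asymptotic and does not change the ranking measured on deceptive cluster loops. Random site selection is a real hypothesis. With fixed-order sweeps, one sweep at $\beta=0$ inverts a trap, and a cold sweep that visits the latch last then leaves the latch on. We have not treated Lin--Kernighan quenches or Wolff updates with an unbounded number of slices. Whether a similar separation holds on a low-degree lattice such as Chimera, where isoenergetic clusters are more effective, remains open.

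\end{document}
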